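\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{example}[equation]{Example}

\title[Poisson traces on quasihomogeneous surfaces]{Poisson traces on quasihomogeneous surfaces in characteristic $p$: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Etingof, Jordan and Zhang used ${\mathcal D}$-modules to find the Hilbert series of the zeroth Poisson homology of a quasihomogeneous isolated surface singularity in $\mathbb A^3$, in sufficiently large characteristic $p$. We derive their formula directly from Euler's identity and the Leibniz rule, together with one application of the residue theorem. The same argument gives the answer for every $p$ that divides neither the weights $a,b,c$ nor the degree $d$. As a consequence, we confirm their conjecture that the formula holds for $p>2d-a-b-c$.
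\end{abstract}

\maketitle

\section{Introduction}

The {\it zeroth Poisson homology} of a Poisson algebra $A$ is the vector space $HP_0(A)=A/\{A,A\}$, where $\{A,A\}$ is the linear span of all brackets. Linear functionals on it are called {\it Poisson traces}.

Suppose that $A$ is the coordinate ring of a quasihomogeneous surface $X\subset\mathbb A^3$ with an isolated singularity. In characteristic zero, $HP_0(A)$ is the Jacobi ring, by a theorem of Alev and Lambre \cite{AL}; see also \cite{P}. In characteristic $p$ it is infinite dimensional. Its Hilbert series for large $p$ was found by Chen, Etingof, Jordan and Zhang \cite[Theorem 3.3]{CEJZ} (see also the report \cite{CZ}). They start from the ${\mathcal D}$-module $M(X)$ of Etingof and Schedler \cite{ES}, and compare it with a direct image from $X\setminus 0$. They then reduce modulo $p$, push forward to the orbifold curve $(X\setminus0)/\mathbb G_m$, and identify the resulting Gauss--Manin connections.

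The purpose of this note is to prove their theorem without leaving the ring $A$ and its fraction field. Everything rests on one identity between brackets, Lemma \ref{euler}. Let $\delta$ be the degree of the bracket. If $p\nmid n$, the identity shows that $\{A,A\}$ agrees with the Jacobian ideal in degree $n+\delta$. If $n=pk>0$, it shows that for a suitable coordinate $x$,
$$
x\cdot\{A,A\}[n+\delta]=\{A[n],x\}.
$$
So in these degrees we need only the rank of the single operator $\{\,\cdot\,,x\}$ on $A[n]$, and the kernel of this operator consists of $p$-th powers. This replaces all of the ${\mathcal D}$-module theory and orbifold geometry. It also makes the bound on $p$ explicit, and so leads to a proof of \cite[Conjecture 5.1]{CEJZ}.

Several ingredients are not new. Proposition \ref{brackets}(i) is the Alev--Lambre theorem, in the form noted in \cite[Remark 3.2]{CEJZ}. The dimension given by Proposition \ref{brackets}(ii) is, for large $p$, the one reached at the end of the ${\mathcal D}$-module computation in \cite[Section 4]{CEJZ}; our contribution is its direct derivation. Lemma \ref{period} is a form of \cite[Lemma 4.1]{CEJZ}, and the idea of examining residues at roots of unity comes from there. We give it a complete and shorter proof. The separate theorem of \cite{CEJZ} on quotient singularities, which is deduced there in a few lines from \cite{ES}, is not treated here.

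Section 2 fixes notation and collects the standard facts we use. The results are stated in Section 3 and proved in Section 4. Section 5, which the main proof does not use, completes the proof of the conjecture.

\section{Preliminaries}

\subsection{Quasihomogeneous surfaces}\label{setup}

Let $\Bbbk$ be a field, and give $x,y,z$ positive integer degrees $a,b,c$. Let $Q\in\Bbbk[x,y,z]$ be quasihomogeneous of degree $d$, and put
$$
A=\Bbbk[x,y,z]/(Q),\qquad I=(Q_x,Q_y,Q_z)\subset A,\qquad J=A/I.
$$
We always assume that the origin is an isolated singular point of the surface $Q=0$. That is, $Q\in(x,y,z)^2$ and $\dim J<\infty$. The Poisson bracket on $A$ is determined by
$$
\{x,y\}=Q_z,\qquad \{y,z\}=Q_x,\qquad \{z,x\}=Q_y.
$$
It has degree $\delta:=d-a-b-c$, and $I$ is spanned by the products $u\{v,w\}$ with $u,v,w\in A$.

We write $|u|$ for the degree of a homogeneous element. For a graded space $Y$, we write $Y[n]$ for its component of degree $n$ and $h_Y(t)$ for its Hilbert series. Set $h_n=\dim A[n]$. Then $h_n=0$ for $n<0$, and
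$$
h_A(t)=\sum_n h_nt^n=\frac{1-t^d}{(1-t^a)(1-t^b)(1-t^c)}.
$$

Extending $\Bbbk$ changes none of the dimensions we consider, so in all proofs we take $\Bbbk$ algebraically closed.

\begin{lemma}\label{facts}
Let $\Bbbk$ be algebraically closed of characteristic $p>0$.

(i) $A$ is a normal domain, and its fraction field $K$ satisfies $[K:K^p]=p^2$.

(ii) If $p\nmid d$, then $h_J(t)$ is the polynomial
$$
\frac{(1-t^{d-a})(1-t^{d-b})(1-t^{d-c})}{(1-t^a)(1-t^b)(1-t^c)},
$$
which has degree $d+2\delta$.

(iii) One of the monomials $x^{i+1}$, $x^iy$, $x^iz$ with $i\ge1$ occurs in $Q$. In particular, $d$ is congruent to $0$, $b$ or $c$ modulo $a$. The same holds with the variables permuted.
\end{lemma}

\begin{proof}
(i) A hypersurface that is regular in codimension one is normal \cite[Proposition II.8.23]{H}. A cone is connected, so $A$ is a domain. The field $K$ is finite over a field $L$ of rational functions in two variables. Since $[K:L]=[K^p:L^p]$, we get $[K:K^p]=[L:L^p]=p^2$.

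(ii) Euler's identity $axQ_x+byQ_y+czQ_z=d\cdot Q$ gives $J=\Bbbk[x,y,z]/(Q_x,Q_y,Q_z)$. This ring is finite dimensional, so the partial derivatives form a regular sequence.

(iii) The origin is the only singular point, so one of $Q,Q_x,Q_y,Q_z$ is nonzero at $(1,0,0)$.
\end{proof}

\subsection{Reduction modulo $p$}\label{redu}

Suppose that $Q$ is defined over a number field $F$. Choose a finitely generated subring $R\subset F$ containing its coefficients. For a prime $\mathfrak p$ of $R$ over $p$, the reduction of $A$ is $A_{\mathfrak p}=(R/\mathfrak p)[x,y,z]/(Q)$. (Any other finitely generated model of $A$ gives the same reductions for large $p$.) Over $F$, some powers of $x,y,z$ lie in the ideal $(Q,Q_x,Q_y,Q_z)$, and the relations expressing this involve finitely many denominators. So for large $p$ the algebra $A_{\mathfrak p}$ satisfies the assumptions of Subsection \ref{setup}.

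\section{Main results}

Put $g(s)=s^{-\delta}h_A(s)=\sum_{k\in\mathbb Z}h_{\delta+k}s^k$. Let $g_-$ be the sum of its terms of negative degree and $g_0$ its constant term, and define
$$
f(s)=g(s)-g_-(s)+g_-(s^{-1})-g_0=\sum_{k\ge1}(h_{\delta+k}+h_{\delta-k})s^k.
$$

\begin{theorem}[{\cite[Theorem 3.3]{CEJZ}}]\label{th1}
Let $Q$ be defined over a number field. For all sufficiently large $p$ and all $\mathfrak p$ over $p$, the Hilbert series of $HP_0(A_{\mathfrak p})$ is
\begin{equation}\label{mainform}
\frac{(1-t^{d-a})(1-t^{d-b})(1-t^{d-c})}{(1-t^a)(1-t^b)(1-t^c)}+t^{\delta}f(t^p).
\end{equation}
\end{theorem}

By Subsection \ref{redu}, this follows from the last assertion of the next theorem.

\begin{theorem}\label{th2}
Let $\Bbbk$ have characteristic $p>0$, with $p\nmid abcd$. Then
$$
\dim HP_0(A)[m]=
\begin{cases}
h_{\delta+k}+h_{\delta-k}-h_{\delta-pk}&\text{if } m=pk+\delta \text{ with } k\ge1,\\
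\dim J[m]&\text{otherwise.}
\end{cases}
$$
If in addition $p>2d-a-b-c$, then the Hilbert series of $HP_0(A)$ is \eqref{mainform}.
\end{theorem}

\begin{example}\label{e8}
Let $Q=x^2+y^3+z^5$, with $(a,b,c)=(15,10,6)$, $d=30$ and $\delta=-1$. Here $J$ lives in degrees $0,6,10,12,16,18,22,28$. For $p\ge7$, Theorem \ref{th2} shows that \eqref{mainform} is correct exactly when none of these degrees has the form $pk-1$ with $k\ge1$. This happens exactly when $p>29=2d-a-b-c$.
\end{example}

\section{Proof of Theorem \ref{th2}}

Throughout this section, $\Bbbk$ is algebraically closed of characteristic $p\nmid abcd$. Let $E$ be the Euler derivation of $A$, given by $Eu=|u|u$.

\begin{lemma}\label{euler}
For homogeneous $u,v,w\in A$,
\begin{equation}\label{key}
(|u|+|v|)\,u\{v,w\}+|w|\,w\{u,v\}=|v|\,\{uv,w\}.
\end{equation}
\end{lemma}

\begin{proof}
By the Leibniz rule, the left side minus the right side is
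$$
(Eu)\{v,w\}+(Ev)\{w,u\}+(Ew)\{u,v\}.
$$
This expression is alternating and is a derivation in each argument, so it suffices to evaluate it at $(u,v,w)=(x,y,z)$. There it equals $axQ_x+byQ_y+czQ_z=d\cdot Q$, which is zero in $A$.
\end{proof}

\begin{proposition}\label{brackets}
(i) If $n\le0$ or $p\nmid n$, then $\{A,A\}[n+\delta]=I[n+\delta]$.

(ii) If $n=pk$ with $k\ge1$, then $\dim\{A,A\}[n+\delta]=h_{pk}-h_k$.
\end{proposition}

\begin{proof}
(i) The space $I[n+\delta]$ contains $\{A,A\}[n+\delta]$, and is spanned by the elements $u\{v,w\}$ with $|u|+|v|+|w|=n$. For $n\le0$ these all vanish. Substituting $w\{u,v\}=\{uw,v\}+u\{v,w\}$ into \eqref{key} gives
$$
n\,u\{v,w\}=|v|\,\{uv,w\}-|w|\,\{uw,v\}.
$$
So for $p\nmid n$ they lie in $\{A,A\}$.

(ii) Since $I\ne0$, one of the variables is not Poisson central. Say it is $x$, so that the derivation $D=\{\,\cdot\,,x\}$ is nonzero. Take $w=x$ and $|u|+|v|=n$ in \eqref{key}. The first term vanishes, leaving
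$$
a\,x\{u,v\}=|v|\,D(uv).
$$
As $u$ and $v$ vary, the left sides span $x\cdot\{A,A\}[n+\delta]$. The right sides span $D(A[n])$, because every monomial of degree $n$ is a product $uv$ with $v$ one of the variables, and then $|v|\ne0$ in $\Bbbk$. Since $A$ is a domain, we conclude that
$$
\dim\{A,A\}[n+\delta]=\dim D(A[n]).
$$

It remains to show that the kernel of $D$ on $A[pk]$ has dimension $h_k$. Extend $D$ and $E$ to $K$. Their kernels are subfields, and
$$
K^p\subseteq\ker D\cap\ker E\subsetneq\ker D\subsetneq K.
$$
The middle inclusion is strict because $Dx=0$ and $Ex=ax\ne0$, and the last is strict because $D\ne0$. As $[K:K^p]=p^2$, the first inclusion is an equality. Now $E$ vanishes on $A[pk]$, so the kernel of $D$ on $A[pk]$ is $A[pk]\cap K^p$. If $r\in K$ and $r^p\in A[pk]$, then $r\in A$ by normality. Raising the homogeneous components of $r$ to the $p$-th power shows that $r\in A[k]$. So the kernel is $\{r^p: r\in A[k]\}$, which has dimension $h_k$ because $\Bbbk$ is perfect.
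\end{proof}

This already determines $HP_0(A)$ in every degree. The next lemma brings the answer to the stated form.

\begin{lemma}\label{period}
For $n\ge1$ put $e_n=h_{\delta+n}+h_{\delta-n}-h_n$. Then $e_{pn}=e_n$.
\end{lemma}

\begin{proof}
Consider the rational function of a complex variable
$$
\phi(t)=\frac{1}{1-t^a}\cdot\frac{1-t^d}{1-t^b}\cdot\frac{1-t^{a+b+c-d}}{1-t^c}
=(1-t^{-\delta})h_A(t)=\sum_{m}(h_m-h_{\delta+m})t^m.
$$
Since $\phi(1/t)=-\phi(t)$, the form $\eta=\phi(t)\,\mathrm dt/t$ is invariant under $t\mapsto1/t$. So the residues of $t^{-n}\eta$ at $0$ and $\infty$ are the coefficients of $t^n$ and $t^{-n}$ in this series, namely $h_n-h_{\delta+n}$ and $-h_{\delta-n}$. The residue theorem gives
$$
e_n=\sum_{\zeta^{abc}=1}\operatorname{Res}_{t=\zeta}\,t^{-n}\eta .
$$
We claim that at each $\zeta$ the form $\eta$ has at most a simple pole, with a residue $\rho(\zeta)$ that depends only on the order $\ell$ of $\zeta$. Granting this, $e_n=\sum_\zeta\rho(\zeta)\zeta^{-n}$. The map $\zeta\mapsto\zeta^p$ permutes the roots of each order $\ell\mid abc$, so $e_{pn}=e_n$.

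If $\ell$ divides none of $a,b,c$, there is no pole. So by symmetry assume that $\ell\mid a$. By Lemma \ref{facts}(iii), $d\equiv0$, $b$ or $c\pmod \ell$. If $d$ is congruent to neither $b$ nor $c$, then $\ell\mid d$, $\ell\nmid b$ and $\ell\nmid c$, and again there is no pole. Otherwise we may assume that $d\equiv b$, and then $a+b+c-d\equiv c$. The last two factors of $\phi$ thus have the form $(1-t^i)/(1-t^j)$ with $i\equiv j\pmod \ell$. Such a factor is regular at $\zeta$, with value $i/j$ if $\ell\mid j$ and value $1$ otherwise. Finally, $\mathrm dt/(t(1-t^a))$ has a simple pole at $\zeta$ with residue $-1/a$. This proves the claim.
\end{proof}

We now prove Theorem \ref{th2}. In degrees not of the form $pk+\delta$ with $k\ge1$, the assertion is Proposition \ref{brackets}(i). For $k\ge1$, Proposition \ref{brackets}(ii) and Lemma \ref{period} give
$$
\dim HP_0(A)[pk+\delta]=h_{pk+\delta}-h_{pk}+h_k=e_{pk}+h_k-h_{\delta-pk}=h_{\delta+k}+h_{\delta-k}-h_{\delta-pk}.
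$$
If $p>2d-a-b-c=d+\delta$, then for all $k\ge1$ we have $\delta-pk<0$ and $pk+\delta>d+2\delta$. Hence $h_{\delta-pk}=0$, and $J[pk+\delta]=0$ by Lemma \ref{facts}(ii). The Hilbert series of $HP_0(A)$ is therefore $h_J(t)+t^\delta f(t^p)$, which is \eqref{mainform}. This proves Theorem \ref{th2}, and with it Theorem \ref{th1}. \qed

\section{Results for small $p$}

The following statement is \cite[Conjecture 5.1]{CEJZ}. That paper proves it for Kleinian singularities with their standard grading, and in general up to adding a polynomial. Example \ref{e8} shows that the inequality cannot be relaxed.

\begin{theorem}
If $\Bbbk$ has characteristic $p>2d-a-b-c$, then the Hilbert series of $HP_0(A)$ is \eqref{mainform}.
\end{theorem}

\begin{proof}
By Theorem \ref{th2} we may assume that $p\mid abcd$. Then $p\le d$, since $a,b,c<d$ by Lemma \ref{facts}(iii). We first reduce to the case $Q=xy-z^r$. A graded change of coordinates multiplies the bracket by a nonzero constant, so it does not affect $\{A,A\}$.

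Order the weights so that $a\ge b\ge c$, and consider the monomial in Lemma \ref{facts}(iii). If $i\ge2$, then $d\ge2a+c\ge a+b+c$, so $p>d$, a contradiction. Thus $i=1$ and $d\le 2a$.

If $d=2a$, then $p>3a-b-c\ge a$, which forces $p=2$ and $a=b=c=1$. So $Q$ defines a smooth conic, and equals $xy-z^2$ in suitable coordinates.

If $d<2a$, then $Q=xM(y,z)+N(y,z)$, where $y$ or $z$ occurs as a monomial of $M$. Taking $M$ as a new coordinate and renaming, we get $Q=xy+yN_1(y,z)+N_0(z)$. Here $N_0\ne0$ because $Q$ is irreducible. Taking $x+N_1$ as the new $x$ and rescaling $z$, we get $Q=xy-z^r$.

For this $Q$ we have $d=a+b=rc$ and $\delta=-c$. The hypothesis reads $p>(r-1)c$, so $p\ge r$. The monomials $x^iz^j$ and $y^iz^j$ form a basis of $A$. The identity $\{uv,w\}=\{u,vw\}+\{v,uw\}$ shows that $\{A,A\}=\{x,A\}+\{y,A\}+\{z,A\}$. So $\{A,A\}$ is spanned by the elements
\begin{gather*}
\{z,x^iz^j\}=i\,x^iz^j,\qquad \{x,x^iz^j\}=-j\,x^{i+1}z^{j-1},\\
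\{y,x^{i+1}z^j\}=(ir+r+j)\,x^iz^{r+j-1}\qquad(i,j\ge0)
\end{gather*}
and their images under $x\leftrightarrow y$. Hence $HP_0(A)$ has a basis consisting of $1,z,\dots,z^{r-2}$ and the elements $z^{p-1}u^p$, where $u$ runs over the monomial basis of $A$. These two lists are disjoint because $p\ge r$. The Hilbert series is therefore
$$
\frac{1-t^{d-c}}{1-t^c}+t^{(p-1)c}h_A(t^p).
$$
This is \eqref{mainform}, since $d-a=b$, $d-b=a$ and $f(s)=s^ch_A(s)$.
\end{proof}

\begin{thebibliography}{CEJZ}

\bibitem[AL]{AL} J. Alev and T. Lambre, {\it Comparaison de l'homologie de Hochschild et de l'homologie de Poisson pour une d\'eformation des surfaces de Klein}, in: Algebra and Operator Theory (Tashkent, 1997), Kluwer, 1998, 25--38.

\bibitem[CEJZ]{CEJZ} Y. Chen, P. Etingof, D. Jordan and M. Zhang, {\it Poisson traces in positive characteristic}, arXiv:1112.6385.

\bibitem[CZ]{CZ} Y. Chen and M. Zhang, {\it On zeroth Poisson homology in positive characteristic}, MIT PRIMES report, 2011.

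\bibitem[ES]{ES} P. Etingof and T. Schedler, {\it Poisson traces and $D$-modules on Poisson varieties}, with an appendix by I. Losev, Geom. Funct. Anal. {\bf 20} (2010), 958--987.

\bibitem[H]{H} R. Hartshorne, {\it Algebraic Geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[P]{P} A. Pichereau, {\it Poisson (co)homology and isolated singularities}, J. Algebra {\bf 299} (2006), 747--777.

\end{thebibliography}

\end{document}
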